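\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp acceleration rates in autocatalytic systems\\ with two different non-local dispersals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an autocatalytic reaction of order $\beta>1$ in $\R^d$, in which the autocatalyst and the reactant disperse according to different symmetric L\'evy operators. Sharp acceleration rates were known when the operators coincide, since the system then reduces to a scalar equation with a comparison principle. We remove this restriction. If the jump kernels of the autocatalyst and of the reactant decay like $|y|^{-d-\alpha}$ and $|y|^{-d-\gamma}$, then acceleration from localised data is possible if and only if
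\[
p:=\max\Big\{\frac{\beta}{\alpha(\beta-1)},\ \frac{2\beta-1}{(\alpha+\gamma)(\beta-1)}\Big\}>1.
\]
In that case, every sufficiently large input of autocatalyst invades a region whose inner and outer radii are both of order $t^p$. The second exponent has no scalar counterpart. It is due to reactant jumping into the invaded region, where the autocatalyst piles up at the rate $t^{1-p\gamma}$. This mechanism produces acceleration even for parameters at which the scalar equation has travelling waves.
\end{abstract}

\section{Introduction}
This paper is concerned with the rate of invasion in the non-local system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=\A u+vf(u),\\
\partial_tv=\B v-vf(u),
\end{cases}
\qquad t>0,\ x\in\R^d,\qquad (u,v)(0,\cdot)=(u_0,v_0),
\end{equation}
where $d\ge1$. The function $v$ is the density of a reactant, which is converted into an autocatalyst of density $u$. One may also read $(u,v)$ as a temperature and a fuel, or as a consumer and a non-renewable resource. Each of the dispersal operators $\A$ and $\B$ has the form
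\begin{equation}\label{op}
\mathcal L\varphi(x)=D\Delta\varphi(x)+\frac12\int_{\R^d}\big[\varphi(x+y)+\varphi(x-y)-2\varphi(x)\big]J(y)\,dy,
\end{equation}
with its own constant $D\ge0$ and its own even kernel $J\ge0$ such that $\int\min(1,|y|^2)J(y)\,dy<\infty$.

We say that $\mathcal L$ has \emph{tail exponent} $\sigma\in(0,\infty)$ if $|y|^{d+\sigma}J(y)$ lies between two positive constants for $|y|\ge1$. We say that its tail exponent is $\infty$ if $|y|^NJ(y)$ is bounded on $\{|y|\ge1\}$ for every $N$.

\begin{hyp}\label{H1}
The operator $\A$ has tail exponent $\alpha\in(0,\infty)$, and $\B$ has tail exponent $\gamma\in(0,\infty]$.
\end{hyp}

No relation between the two operators is assumed. The operator $-(-\Delta)^s$ has tail exponent $2s$. The value $\gamma=\infty$ covers a reactant that diffuses classically, as well as an immobile one.

\begin{hyp}\label{H2}
The function $f$ is locally Lipschitz on $[0,\infty)$ and $\inf_{[1,\infty)}f>0$. For some $\beta>1$, the ratio $f(z)/z^\beta$ lies between two positive constants on $(0,1]$. Moreover, one of the following holds:
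\begin{itemize}
\item[(a)] $f$ is bounded;
\item[(b)] $\A$ and $\B$ are convolution operators, that is, both have $D=0$ and a bounded kernel.
\end{itemize}
\end{hyp}

Case (a) allows saturating kinetics such as $z^\beta/(1+z^\beta)$ with arbitrary operators. Case (b) allows the mass action law $f(z)=z^\beta$, and $\beta=2$ is then cubic autocatalysis. In ecological terms, the condition $\beta>1$ is a weak Allee effect.

\begin{hyp}\label{H3}
The data are continuous, $u_0$ is compactly supported, and $0\le1-v_0\le\min(1,u_0)$.
\end{hyp}

The two usual choices, $v_0\equiv1$ and $v_0=1-u_0$, are both admitted. Let $P_t$ and $Q_t$ be the semigroups generated by $\A$ and $\B$. They act by convolution with symmetric probability measures, which we denote by the same letters. They are strongly continuous on the space $C_{bu}$ of bounded uniformly continuous functions. Hence \eqref{sys} has a unique local mild solution with values in $C_{bu}$, and it satisfies $u\ge0$ and $0\le v\le1$. This solution is global. In case (a) this is clear, and in case (b) it follows from the boundedness of $(\partial_t-\A)(u+v)=(\B-\A)v$.

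To locate the front, we use the inner and outer radii
\[
\underline r_\lambda(t):=\inf\{|x|:v(t,x)\ge\lambda\},\qquad \overline r_\lambda(t):=\sup\{|x|:v(t,x)\le\lambda\},\qquad\lambda\in(0,1).
\]

\subsection*{Earlier works and known results}
When $\A=\B$ and $u_0+v_0=1$, the system reduces to
\begin{equation}\label{scalar}
\partial_tu=\A u+(1-u)f(u).
\end{equation}
For Fisher--KPP reactions, which correspond to $\beta=1$, algebraic tails lead to exponentially fast invasions. This was shown by Garnier \cite{Ga} and by Cabr\'e and Roquejoffre \cite{CR}; see \cite{Hu} for recent refinements. For $\beta>1$, Gui and Huan \cite{GH} and Alfaro and Coville \cite{AC} treated fractional and convolution operators respectively. They found that travelling waves exist precisely when $\frac{\beta}{\alpha(\beta-1)}\le1$. In the opposite case, non-matching bounds on the front were given in \cite{AC,CGZ}. The sharp rate is $t^{\frac{\beta}{\alpha(\beta-1)}}$. It was obtained by Bouin, Coville and Legendre \cite{BCL} for general kernels and front-like data on the line, and by Zhang and Zlato\v s \cite{ZZ} for the fractional Laplacian, including localised data in any dimension. These rates are proved by comparison with sub- and supersolutions, as are the exponential rates for cooperative systems in \cite{CY}.

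In the language of combustion, \eqref{scalar} is the case of unit Lewis number. As soon as $\A\ne\B$, even if $\B$ is a multiple of $\A$, the comparison principle is lost. For classical diffusions with unequal coefficients, travelling waves were studied in \cite{BNS,BN,CQ}, and Malham and Oliver \cite{MO} proved that autocatalytic fronts issued from sufficiently decaying data have bounded speed. Even the size of $u$ is a delicate matter. Collet and Xin \cite{CX} bounded it by $C\ln\ln t$. La, Roquejoffre and Ryzhik \cite{LRR} obtained uniform bounds for classical diffusions and for fractional diffusions of the same order. To our knowledge, neither the acceleration threshold nor the rate was known for \eqref{sys} with $\beta>1$ and two different operators.

\subsection*{Statement of the main results}
Throughout the paper, we write
\[
q:=\frac1{\beta-1},\qquad p:=\max\Big\{\frac{q+1}{\alpha},\frac{q+2}{\alpha+\gamma}\Big\},\qquad\bar p:=\max(p,1).
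\]
The maximum defining $p$ is attained by the second term if and only if $\alpha\ge(q+1)\gamma$, which is equivalent to $p\gamma\le1$. The notation $g\asymp h$ means that $g/h$ lies between two positive constants for large times.

\begin{thm}\label{main}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}.
\begin{itemize}
\item[(i)] For every $\lambda\in(0,1)$, there is $C_\lambda$ such that
\[
u(t,x)\le\lambda\quad\text{and}\quad v(t,x)\ge1-\lambda\qquad\text{for }t\ge1,\ |x|\ge C_\lambda t^{\bar p}.
\]
In particular, there is no acceleration when $p\le1$.
\item[(ii)] Let $p>1$ and $\theta>0$. There is $R_\theta$, depending only on $\theta,d,\A,\B,f$, such that if $u_0\ge\theta$ on some ball of radius $R_\theta$, then for some $\delta_0>0$,
\[
\lim_{t\to\infty}\ \sup_{|x|\le\delta_0t^p}v(t,x)=0.
\]
Consequently $\underline r_\lambda(t)\asymp\overline r_\lambda(t)\asymp t^p$ for every $\lambda\in(0,1)$. If in addition $\beta<1+\min(\alpha,2)/d$, these conclusions hold for every $u_0\not\equiv0$.
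\end{itemize}
\end{thm}

Some size condition is needed for large $\beta$, because small data are then quenched already in \eqref{scalar}. The value $1+\min(\alpha,2)/d$ is the corresponding Fujita exponent \cite{AlF}. Our second result describes what is left behind the front. Set $\Theta(t):=t^{1-p\gamma}$ if $p\gamma\le1$, and $\Theta(t):=1$ otherwise.

\begin{thm}\label{pile}
In the situation of Theorem \ref{main}(ii), one can choose $\delta_0$ so that the mean value of $u(t,\cdot)$ over $\{|x|\le\delta_0t^p\}$ is of order $\Theta(t)$. If $p\gamma\le1$ or $\gamma\ge\alpha$, then also
\[
\inf_{|x|\le\delta_0t^p}u(t,x)\asymp\Theta(t).
\]
\end{thm}

The three regimes are shown in Figure \ref{fig}. For cubic autocatalysis, $p=\max\{2/\alpha,3/(\alpha+\gamma)\}$. With $\alpha=9/4$ and $\gamma=1/2$, for instance, the jumps of the autocatalyst have finite variance and \eqref{scalar} does not accelerate, but the system spreads like $t^{12/11}$. Theorem \ref{pile} also shows that uniform bounds such as those of \cite{LRR} can fail for fractional Laplacians of different orders, even when $f$ is bounded.

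\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=2.3]
\fill[blue!12] (0,0)--(2,1)--(2,1.7)--(0,1.7)--cycle;
\fill[orange!30] (0,0)--(2,1)--(3,0)--cycle;
\fill[green!12] (3,0)--(2,1)--(2,1.7)--(3.8,1.7)--(3.8,0)--cycle;
\draw[->] (0,0)--(4,0) node[below]{$\alpha$};
\draw[->] (0,0)--(0,1.85) node[left]{$\gamma$};
\draw[thick] (2,1.7)--(2,1)--(3,0) node[below]{$q+2$};
\draw (0,0)--(2,1);
\draw (2,0.03)--(2,0) node[below]{$q+1$};
\draw (0.03,1)--(0,1) node[left]{$1$};
\node at (0.85,1.15) {$t^{(q+1)/\alpha}$};
\node at (1.8,0.35) {$t^{(q+2)/(\alpha+\gamma)}$};
\node at (3.05,1.1) {at most linear};
\end{tikzpicture}
\caption{Radius of the invaded region. The scalar equation lies on the diagonal $\gamma=\alpha$, which does not enter the orange triangle.}\label{fig}
\end{figure}

\subsection*{Comments on the proof}
We never compare two solutions of \eqref{sys}. We work instead with the production term
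\[
\mu:=vf(u),
\]
which is the common source of $u$ and of $1-v$.

The exponent comes from the following count. For $\gamma<2$, the reactant available to a ball of radius $r$ during a time $t$ is of order $r^d(1+tr^{-\gamma})$. Once it is converted, long jumps deposit a density $\eps\approx tr^{-\alpha}(1+tr^{-\gamma})$ of autocatalyst on the neighbouring balls. These ignite after a time $\eps^{-1/q}$. Equating this time to $t$ gives $r\approx t^p$.

For the upper bound, we control $u$ pointwise only ahead of a moving sphere. Behind it, we use nothing but the bound on the available reactant. For the lower bound, the obstacle is that the reactant of a given ball may be consumed elsewhere. We first obtain a non-sharp invasion along a sequence of balls whose centres we do not control. We then use the upper bound to guarantee a reservoir of fresh reactant at distance $t^p$. With this reservoir, an induction over scales reaches the sharp rate.

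\subsection*{Further comments and plan of the paper}
When $p\le1$, we prove a linear upper bound and do not claim a linear lower bound. Ignition nonlinearities and front-like data are not treated.

Section \ref{s2} collects estimates on the two semigroups and on the production. The upper bound is proved in Section \ref{s3}. Section \ref{s4} establishes the non-sharp invasion property, and Section \ref{s5} completes the proofs of both theorems.

We write $B(x,r)$ for open balls and $B_r=B(0,r)$. The positive constants $c,C$ depend only on $d,\A,\B,f$, except in Sections \ref{s3} and \ref{s5}, where they may also depend on the initial data.

\section{Tails and production estimates}\label{s2}
\subsection{About the dispersal scales}
For $\sigma\in(0,\infty]$ and $r\ge1$, set
\[
\omega_\sigma(r):=\begin{cases}r^{-\sigma}&\text{if }\sigma<2,\\ r^{-2}\ln(er)&\text{if }\sigma=2,\\ r^{-2}&\text{if }\sigma>2.\end{cases}
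\]
For $t\ge1$, define $\ell_\sigma(t)$ by $t\,\omega_\sigma(\ell_\sigma(t))=1$. We have $\omega_\sigma(1)=1$ and
\begin{equation}\label{dbl}
\omega_\sigma(Kr)\le K^{-\min(\sigma,1)}\omega_\sigma(r)\qquad\text{for }K,r\ge1.
\end{equation}
In particular, $\ell_\sigma(Kt)\le C_K\ell_\sigma(t)$. We set $b:=\min(\gamma,1)$, so that $\omega_\gamma(r)\le r^{-b}$.

Fix $\phi\in C_c^\infty(B_2)$ with $\one_{B_1}\le\phi\le1$, and let $\phi_{x,r}:=\phi((\cdot-x)/r)$. If $\mathcal L$ has tail exponent $\sigma$, then $Dr^{-2}+\int\min(1,|y|^2/r^2)J(y)\,dy\le C\omega_\sigma(r)$. Taylor's formula therefore gives
\begin{equation}\label{cut}
\|\mathcal L\phi_{x,r}\|_\infty\le C\omega_\sigma(r),\qquad\|\mathcal L\phi_{x,r}\|_1\le Cr^d\omega_\sigma(r)\qquad\text{for }r\ge1.
\end{equation}
The L\'evy process $Y$ generated by $\mathcal L$ satisfies Pruitt's estimate \cite{Pr}, which is Dynkin's formula for $\phi_{0,r/2}$:
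\begin{equation}\label{exit}
\mathbb P\Big(\sup_{s\le t}|Y_s|\ge r\Big)\le Ct\,\omega_\sigma(r)\qquad\text{for }r\ge1.
\end{equation}
The same constant works if $J$ is replaced by a smaller even kernel.

\begin{lem}\label{ker}
Let $\mathcal L$ have a finite tail exponent $\sigma$, and let $\Pi_t$ be the law of $Y_t$. For each $K\ge1$, there are $c_K>0$ and $t_K\ge1$ such that the following hold.
\begin{itemize}
\item[(a)] If $t\ge1$, then $\Pi_t$ is the sum of a density bounded by $C\ell_\sigma(t)^{-d}$ and a measure of mass at most $e^{-ct}$.
\item[(b)] If $t\ge t_K$, then $\Pi_t\ge c_K\ell_\sigma(t)^{-d}\,dy$ on $B_{K\ell_\sigma(t)}$.
\item[(c)] If $t\ge t_K$, $r\ge1$ and $t\,\omega_\sigma(r)\le K$, then $\Pi_t\ge c_K\,t\,r^{-d-\sigma}\,dy$ on $B_{Kr}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\ell=\ell_\sigma(t)$. Choose $J_*=c_0|y|^{-d-\sigma}\one_{\{|y|\ge1\}}$ with $J\ge2J_*$, and let $\Lambda=\int J_*$. Then $\Pi_t=\pi_t*\Pi'_t$, where $\Pi'_t$ corresponds to $(D,J-J_*)$ and $\pi_t=e^{-\Lambda t}\delta_{\{0\}}+g_t\,dy$ is the compound Poisson law of intensity $tJ_*$.

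We recall the classical local limit argument for $g_t$. The symbol $\psi=\Lambda-\widehat J_*$ is positive away from $0$ and bounded below on $\{|\xi|\ge1\}$. As $\xi\to0$, it is equivalent to $\kappa_*\omega_\sigma(1/|\xi|)$ for some $\kappa_*>0$. Thus $t\psi(\xi/\ell)\to\kappa_*|\xi|^{\min(\sigma,2)}$ as $t\to\infty$. By \eqref{dbl}, we also have $t\psi(\xi/\ell)\ge c|\xi|^{\min(\sigma,1)}$ for $1\le|\xi|\le\ell$. The Fourier transform of $g_t-te^{-\Lambda t}J_*$ is
\[
e^{-\Lambda t}\big(e^{t\widehat J_*}-1-t\widehat J_*\big),
\]
which is bounded on $\{|\xi|\ge1\}$ by the integrable function $t^2e^{-ct}\widehat J_*^{\,2}$. By Fourier inversion and dominated convergence, $\ell^dg_t(\ell\,\cdot)$ converges uniformly to an isotropic stable or Gaussian density. This limit is bounded, continuous and positive.

Since $g_t\le\|J_*\|_\infty/\Lambda$ for all $t$, this proves (a). It also proves (b), because \eqref{exit} gives $\Pi'_t(B_{L\ell})\ge1/2$ for a large fixed $L$.

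For (c), use \eqref{dbl} and \eqref{exit} to choose $L=L(K)\ge1$ such that, for any even kernel below $J$, the law at time $t$ has mass at least $3/4$ in $B_{Lr}$. Set
\[
J'':=c_0\big((K+L)r\big)^{-d-\sigma}\one_{\{1\le|y|\le(K+L)r\}}\le J_*,
\]
and let $\Pi''_t$ correspond to $(D,J-J'')$. Keeping only the event of exactly one jump of $J''$, we obtain
\[
\Pi_t\ge te^{-t\int J''}J''*\Pi''_t,\qquad\text{where}\quad t\int J''\le Ctr^{-\sigma}\le CK.
\]
As $J-J''\ge J_*$, the proof of (a) applies to $\Pi''_t$. For large $t$, this measure therefore gives mass at most $1/4$ to each unit ball. If $|y|\le Kr$, it then gives mass at least $1/2$ to $\{z:1\le|y-z|\le(K+L)r\}$, and (c) follows.
\end{proof}

\subsection{The far field of the autocatalyst}
In this subsection, $(D,J)$ are the coefficients of $\A$. Set $J_1:=J\one_{\{|y|\ge1\}}$ in case (a) of Hypothesis \ref{H2}, and $J_1:=J$ in case (b). In both cases, $J_1\le C(1+|y|)^{-d-\alpha}$. Let $S_t$ be the law associated with $(D,J-J_1)$. In case (b), it is the Dirac mass at the origin. In both cases its jumps are bounded, so the exponential Chebyshev inequality gives
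\begin{equation}\label{light}
S_t(\{|y|\ge r\})\le Ce^{Ct-r}.
\end{equation}
The next proof is the usual truncation of large jumps, known as Meyer's decomposition (see \cite{BGK}).

\begin{lem}\label{far}
One has $P_t\le S_t+k_t\,dy$, where $k_t(y)\le Ct(1+|y|)^{-d-\alpha}$ whenever $|y|\ge t^{\bar p}$.
\end{lem}
\begin{proof}
Let $\Lambda=\int J_1$. Conditioning on the first jump of $J_1$ gives $P_t=e^{-\Lambda t}S_t+k_t\,dy$, with
\[
k_t=\int_0^te^{-\Lambda s}J_1*S_s*P_{t-s}\,ds.
\]
Let $Z$ have law $S_s*P_{t-s}$. It is symmetric and infinitely divisible, with L\'evy density at most $tJ$. Since $\int_0^te^{-\Lambda s}ds\le C\min(t,1)$, it suffices to prove that
\begin{equation}\label{EJ}
\mathbb EJ_1(y-Z)\le C(1+t)(1+|y|)^{-d-\alpha}\qquad\text{for }|y|\ge t^{\bar p}.
\end{equation}
We have $\bar p\ge1$ and $\bar p>1/\alpha$, so we can fix $0<\eta<\min(\alpha,2)-1/\bar p$. We then fix $n\ge1$ with $\eta n\ge2\sqrt d\,(d+\alpha)$. For $|y|\le n$, \eqref{EJ} holds because $J_1$ is bounded.

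Let $|y|>n$ and $\rho=|y|/n$. Write $Z=Z'+Z''$ with independent terms, where $Z''$ is the sum of the jumps larger than $\rho$. Apart from its atom at the origin, the law of $Z''$ has a density bounded by $Ct\rho^{-d-\alpha}$. Hence
\[
\mathbb EJ_1(y-Z)\le Ct|y|^{-d-\alpha}+C|y|^{-d-\alpha}+C\,\mathbb P(|Z'|\ge|y|/2).
\]
For $h\ge0$, the L\'evy--Khintchine formula gives $\mathbb Ee^{\pm hZ'_i/\rho}\le\exp(Ce^ht\,\omega_\alpha(\rho))$ for each coordinate $Z'_i$. Since $t\le|y|^{1/\bar p}$, we have $t\,\omega_\alpha(\rho)\le C|y|^{-\eta}$. The choice $e^h=|y|^\eta$ yields
\[
\mathbb P(|Z'|\ge|y|/2)\le C|y|^{-\eta n/(2\sqrt d)}\le C|y|^{-d-\alpha},
\]
which proves \eqref{EJ}.
\end{proof}

\subsection{Facts and formulas on the production}
Duhamel's formula reads
\begin{equation}\label{duh}
u(t)=P_tu_0+\int_0^tP_\tau\mu(t-\tau)\,d\tau,\qquad 1-v(t)=Q_t(1-v_0)+\int_0^tQ_\tau\mu(t-\tau)\,d\tau.
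\end{equation}
By symmetry of $Q_t$, every $\varphi\in C_c^\infty(\R^d)$ satisfies
\begin{equation}\label{weak}
\frac d{dt}\int v\varphi=\int v\,\B\varphi-\int\mu\varphi.
\end{equation}
From now on, $Y$ is the process generated by $\B$. The Feynman--Kac formula gives
\begin{equation}\label{FK}
v(t,x)=\mathbb E\Big[v_0(x+Y_t)\exp\Big(-\int_0^tf\big(u(t-s,x+Y_s)\big)\,ds\Big)\Big].
\end{equation}
We measure the amount of autocatalyst released in a ball by
\[
m(t,x,r):=r^{-d}\int_{B(x,r)}\Big(u_0+\int_0^t\mu(s)\,ds\Big).
\]
This quantity is nondecreasing in $t$.

\begin{lem}
For all $x\in\R^d$, $r\ge1$ and $s,t,\tau\ge0$, one has
\begin{align}
\int_s^{s+\tau}\!\!\int_{B(x,r)}\mu&\le Cr^d\big(1+\tau\,\omega_\gamma(r)\big),\label{budget}\\
\max\Big\{\int_0^t\!\!\int_{B(x,r)}u,\ \int_0^t\!\!\int_{B(x,r)}(1-v)\Big\}&\le t\,r^d\sup_{x'\in\R^d}m(t,x',r).\label{avg}
\end{align}
\end{lem}
\begin{proof}
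For \eqref{budget}, integrate \eqref{weak} with $\varphi=\phi_{x,r}$, and use \eqref{cut} and $0\le v\le1$.

For \eqref{avg}, let $M=u_0+\int_0^t\mu(s)\,ds$. Integrating \eqref{duh} in time and using $1-v_0\le u_0$, we find
\[
\int_0^tu(s)\,ds\le\int_0^tP_\tau M\,d\tau,\qquad\int_0^t(1-v(s))\,ds\le\int_0^tQ_\tau M\,d\tau.
\]
Convolution with a probability measure does not increase $\sup_{x'}\int_{B(x',r)}M$, and \eqref{avg} follows.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{s3}
We begin with the autocatalyst.

\begin{prop}\label{upu}
There is $L\ge2$, with $\operatorname{supp}u_0\subset B_{L/2}$, such that for all $T\ge1$,
\[
u(t,x)\le T^{-q}\qquad\text{for }0\le t\le T,\ |x|\ge3LT^{\bar p}.
\]
\end{prop}

The proof occupies the next three subsections.

\subsection{Choice of parameters}
The definition of $\bar p$ implies
\begin{equation}\label{exps}
\alpha\bar p\ge q+1,\qquad(\alpha+b)\bar p\ge q+2.
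\end{equation}
Let $\kappa\in(0,1]$ be small and $L$ large, both to be chosen independently of $T$. Set
\[
V:=LT^{\bar p-1},\qquad\zeta(t,x):=\frac{|x|}V-T-t,\qquad w(\zeta):=\big(1+\min(\zeta,T)\big)^{-q}.
\]
Thus $\zeta$ is the time left before a sphere expanding at speed $V$ reaches $x$. We shall prove that
\begin{equation}\label{boot}
u\le\kappa\,w(\zeta)\qquad\text{on }\Omega:=\{0\le t\le T,\ \zeta\ge0\}.
\end{equation}
Fix $(t,x)\in\Omega$, write $\zeta=\zeta(t,x)$, and assume that \eqref{boot} holds up to time $t$. We estimate the terms of
\[
u(t,x)=P_tu_0(x)+\int_0^t\!\!\int\mu(t-\tau,x-y)\,P_\tau(dy)\,d\tau.
\]
Below, $\eps_L$ denotes quantities that depend neither on $T$ nor on $(t,x)$ and that tend to $0$ as $L\to\infty$.

\subsection{Estimating the sources}
\paragraph{The initial datum.} We have $|x|\ge LT^{\bar p}$, so only displacements $|y|\ge LT^{\bar p}/2$ contribute to $P_tu_0(x)$. Lemma \ref{far}, \eqref{light} and \eqref{exps} give
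\[
P_tu_0(x)\le CT(LT^{\bar p})^{-\alpha}+Ce^{CT-LT/2}\le\eps_Lw(\zeta).
\]

\paragraph{The region $|y|<V(\zeta+\tau)/2$.} Here $\zeta(t-\tau,x-y)\ge(\zeta+\tau)/2$, so that \eqref{boot} applies and $\mu\le Cu^\beta$. Since $q\beta=q+1$, the contribution of this region is at most
\[
C\kappa^\beta\int_0^Tw\Big(\frac{\zeta+\tau}2\Big)^\beta d\tau\le C\kappa^\beta\big[(1+\zeta)^{-q}+(1+T)^{-q}\big]\le C_1\kappa^\beta w(\zeta).
\]

\paragraph{The region $|y|\ge V(\zeta+\tau)/2$.} Here $|y|\ge\tau^{\bar p}$, and we use Lemma \ref{far}.

The measure $S_\tau$ contributes nothing in case (b). In case (a), $\mu$ is bounded, and by \eqref{light} the contribution of $S_\tau$ is at most
\[
C\int_0^\infty e^{C\tau-V(\zeta+\tau)/2}\,d\tau\le CL^{-1}e^{-\zeta}\le\eps_Lw(\zeta).
\]

We turn to $k_\tau$, and first consider $|y|<V$. This part is empty unless $\zeta<2$, and on it $\tau\le2|y|/V\le2$. With $\eta=\min(\alpha/2,1)$, we thus have
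\[
k_\tau(y)\le CV^{-\eta}(1+|y|)^{-d-\alpha/2}.
\]
Summing \eqref{budget} over a covering of $\R^d$ by unit balls, we find a contribution of at most $CV^{-\eta}$. Since $\zeta<2$, this is bounded by $\eps_Lw(\zeta)$.

The rest is split into shells $Vh\le|y|<2Vh$, where $h\in\{1,2,4,\dots\}$. On such a shell, $\zeta+\tau\le4h$. Hence $h\ge\zeta/4$ and $\tau\le4\tau_h$, where $\tau_h:=\min(h,T)\ge1$. By \eqref{budget}, the shell contributes at most
\[
C\tau_h(Vh)^{-\alpha}\big(1+\tau_h(Vh)^{-b}\big).
\]
Now $Vh\ge L\tau_h^{\bar p}\,(h/\tau_h)$. By \eqref{exps}, the last display is therefore at most
\[
CL^{-\alpha}\tau_h^{-q}(h/\tau_h)^{-\alpha}.
\]
This bound is divided by at least $2^{\min(q,\alpha)}$ each time $h$ doubles. Its sum over dyadic $h\ge\max(1,\zeta/4)$ is at most $CL^{-\alpha}w(\zeta)$.

\subsection{Tuning the parameters $\kappa$ and $L$}
Altogether, $u(t,x)\le(C_1\kappa^\beta+\eps_L)w(\zeta)$. Choose $\kappa$ such that $C_1\kappa^\beta\le\kappa/4$, and then $L$ such that $\eps_L\le\kappa/4$. If \eqref{boot} holds up to a time $t$, it then holds at that time with $\kappa/2$ in place of $\kappa$.

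The sections of $\Omega$ shrink as $t$ increases, while $w(\zeta(t,x))$ is nondecreasing in $t$ and at least $(1+T)^{-q}$. Since $u$ is continuous in time with values in $C_{bu}$, \eqref{boot} remains true slightly beyond $t$. It is a closed condition and it holds at $t=0$, so it holds on all of $\Omega$. Finally, $\zeta\ge T$ when $|x|\ge3LT^{\bar p}$. This proves Proposition \ref{upu}.\qed

\subsection{Conclusion}
The following statement contains Theorem \ref{main}(i).

\begin{prop}\label{upv}
For each $\lambda\in(0,1)$, there is $C_\lambda\ge2$ such that, for all $T\ge1$, one has $u\le\lambda$ and $v\ge1-\lambda$ on $[0,T]\times\{|x|\ge C_\lambda T^{\bar p}\}$.
\end{prop}
\begin{proof}
Let $X=3LT^{\bar p}$, $K\ge2$ and $|x|\ge KX$. Let $E$ be the event that $x+Y$ visits $B_X$ during $[0,T]$. By \eqref{FK} and Proposition \ref{upu},
\[
1-v(t,x)\le\mathbb P(E)+CT\cdot T^{-q\beta}=\mathbb P(E)+CT^{-q}\qquad\text{for }t\le T.
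\]
If $\gamma\ge1$, then \eqref{exit} gives $\mathbb P(E)\le CT/(KX)\le C/K$.

If $\gamma<1$, set $t_1=K^{\gamma/2}X^\gamma$. By \eqref{exit}, a visit during $[0,t_1]$ has probability at most $CK^{-\gamma/2}$. After its first entrance into $B_X$, the process stays in $B_{2X}$ for a time $cX^\gamma$ with probability at least $1/2$, by \eqref{exit} and the strong Markov property. By Lemma \ref{ker}(a), the probability of a first entrance in $[t_1,\infty)$ is therefore at most
\[
CX^{-\gamma}\int_{t_1}^\infty\big(X^ds^{-d/\gamma}+e^{-cs}\big)\,ds\le C\big(K^{(\gamma-d)/2}+e^{-cK^{\gamma/2}}\big).
\]
In both cases, $\mathbb P(E)\le\lambda/2$ for a large $K$ independent of $T$. This proves the claim for large $T$. The other values of $T$ are covered by increasing $C_\lambda$.
\end{proof}

\section{Seeding, burning and a first invasion property}\label{s4}
From now on, $p>1$. Set $g:=\gamma$ if $p\gamma\le1$, and $g:=0$ otherwise. We fix an exponent $a$ such that
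\begin{equation}\label{a}
\frac\alpha{q+1}<a<\min(\alpha,2),\qquad a(q+1)-\alpha>qg(ap-1),\qquad a<\gamma\ \text{ if }p\gamma>1.
\end{equation}
In particular, $ap>1$. Let us check that such an exponent exists.

If $p\gamma>1$, any $a$ slightly larger than $\alpha/(q+1)=1/p$ works. If $p\gamma\le1$, we take $a$ slightly smaller than $\min(\alpha,2)$. The first condition holds because $\alpha<q+2<2(q+1)$. With $\eta=1-p\gamma\in[0,1)$, the second one reads $a(1+q\eta)>\alpha-q\gamma$. It is true for $a=\alpha$. It is also true for $a=2$, because $\alpha-q\gamma=(1+\eta+q\eta)/p$.

\subsection{Two local estimates}
The first lemma is a localised form of the lower bound of order $t|x|^{-\alpha}$ on the tail of a front, which is used for the scalar equation in \cite{BCL}.

\begin{lem}\label{seed}
For each $K\ge1$, there are $c_K,t_K>0$ with the following property. If $r\ge1$, $s\ge0$, $t-s\ge t_K$ and $t\,\omega_\alpha(r)\le K$, then
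\[
u(t,\cdot)\ge c_K(t-s)\,r^{-\alpha}\,m(s,x,r)\qquad\text{on }B(x,Kr).
\]
\end{lem}
\begin{proof}
In \eqref{duh}, keep only the mass released in $B(x,r)$ up to time $s$. It is transported by kernels $P_\tau$ with $t-s\le\tau\le t$. Apply Lemma \ref{ker}(c) with $K+1$ in place of $K$.
\end{proof}

The second lemma says that a density $\eps$ of autocatalyst exhausts the reactant within a time of order $\eps^{-1/q}$. It uses the variable $u^{1-\beta}$, which linearises the equation $n'=n^\beta$ and underlies the scalar barriers of \cite{Al,AC,BCL}. Here it enters through an integral inequality.

\begin{lem}\label{burn}
Let $r\ge1$, $\tau>0$ with $\tau\,\omega_\alpha(r)\le1$, and $\eps>0$. If $u\ge\eps$ on $\Cyl=[s,s+\tau]\times B(x,r)$, then
\begin{equation}\label{b1}
\iint_\Cyl v\le C\eps^{-1/q}r^d+C\iint_\Cyl\mu.
\end{equation}
Consequently,
\begin{equation}\label{b2}
\frac1{|\Cyl|}\iint_\Cyl v\le C\Big(\frac{\eps^{-1/q}+1}\tau+\omega_\gamma(r)\Big).
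\end{equation}
\end{lem}
\begin{proof}
Let $H(z)=\int_z^\infty\max(y,\eps)^{-\beta}\,dy$. This function is positive, decreasing and convex, its derivative is Lipschitz, and $H(0)=(1+q)\eps^{-1/q}$.

As $h\downarrow0$, we have $u(t+h)=P_hu(t)+h\mu(t)+o(h)$ uniformly in space. Jensen's inequality then gives
\[
H(u(t+h))\le P_hH(u(t))+hH'(u(t))\mu(t)+o(h).
\]
Let $\varphi=\phi_{x,r}$. Since $\|P_h\varphi-\varphi\|_1\le h\|\A\varphi\|_1$, the upper right derivative of the continuous function $t\mapsto\int\varphi H(u(t))$ is at most
\[
H(0)\|\A\varphi\|_1+\int\varphi H'(u)\mu.
\]
We integrate over $[s,s+\tau]$. Using $H'\le0$, the identity $H'(u)=-u^{-\beta}$ on $\Cyl$, and \eqref{cut}, we get
\[
\iint_\Cyl u^{-\beta}\mu\le H(0)\big(\|\varphi\|_1+\tau\|\A\varphi\|_1\big)\le C\eps^{-1/q}r^d.
\]
Hypothesis \ref{H2} implies $v\le C(u^{-\beta}\mu+\mu)$ wherever $u>0$. This proves \eqref{b1}, and \eqref{b2} follows from \eqref{budget}.
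\end{proof}

\subsection{Invasion along a sequence of balls}
\begin{prop}\label{ign}
Under either of the assumptions on $u_0$ in Theorem \ref{main}(ii), there is $\theta_0>0$ such that, for arbitrarily large $T$, some point $x_T$ satisfies
\[
m(T/2,x_T,T^{1/a})\ge\theta_0.
\]
\end{prop}
\begin{proof}
Let $\theta_1=|B_1|/7$ and $K=4^{1/\min(a,1)}$. Then $K^a\ge4$ and $\omega_\alpha(Kr)\le\omega_\alpha(r)/4$. Fix $\vartheta\in(0,\theta_1]$, and suppose that
\begin{equation}\label{ind}
m(t,x,r)\ge\vartheta,\qquad t\,\omega_\alpha(r)\le2,\qquad r\ge R,
\end{equation}
where $R$ is large in terms of $\vartheta,d,\A,\B,f$ only.

Set $\tau=\max(t,r^a)$. Since $a<\min(\alpha,2)$, we have $\tau\,\omega_\alpha(r)\le2$. Lemma \ref{seed} gives
\[
u\ge\eps:=c\vartheta\tau r^{-\alpha}\qquad\text{on }\Cyl=[2\tau,3\tau]\times B(x,Kr).
\]
Moreover, $\eps^{-1/q}/\tau\le(c\vartheta r^{a(q+1)-\alpha})^{-1/q}$, which is small by \eqref{a}. By \eqref{b2}, the mean of $v$ on $\Cyl$ is at most $1/2$. It follows from \eqref{avg} that
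\[
\frac\tau2|B_1|\le3\tau\sup_{x'}m(3\tau,x',Kr).
\]
Hence $m(3\tau,x',Kr)\ge\theta_1$ for some $x'$. Since $3\tau\,\omega_\alpha(Kr)\le2$, the triple $(3\tau,x',Kr)$ again satisfies \eqref{ind}.

Iterating, we obtain triples $(t_n,x_n,r_n)$ with $r_n=K^nr$, $m(t_n,x_n,r_n)\ge\theta_1$ for $n\ge1$, and
\[
t_{n+1}r_{n+1}^{-a}\le\tfrac34\max(t_nr_n^{-a},1).
\]
Thus $t_n\le r_n^a$ for large $n$. The conclusion follows with $T=2r_n^a$ and $\theta_0=2^{-d/a}\theta_1$.

It remains to find a first triple. If $u_0\ge\theta$ on a ball of radius $R$, then \eqref{ind} holds with $t=0$ and $\vartheta=\min(\theta|B_1|,\theta_1)$. This defines $R_\theta$.

Suppose instead that $u_0\not\equiv0$ and $d/q<\min(\alpha,2)$. Take $\tau$ large and $r=\ell_\alpha(\tau)$. By Lemma \ref{ker}(b), we have $u\ge\eps:=c\|u_0\|_1r^{-d}$ on $[\tau,2\tau]\times B_r$. The ratio $\eps^{-1/q}/\tau$ is a constant multiple of $r^{d/q}\omega_\alpha(r)$, which tends to $0$. As above, \eqref{b2} and \eqref{avg} give $m(2\tau,x',r)\ge\theta_1$ for some $x'$. The triple $(2\tau,x',r)$ satisfies \eqref{ind} with $\vartheta=\theta_1$.
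\end{proof}

\section{Proof of Theorems \ref{main}(ii) and \ref{pile}}\label{s5}
For a time horizon $T\ge1$, we write $\Theta=\Theta(T)$, and to a radius $r$ we associate $\varrho:=r/T^p$. In both regimes, the definition of $p$ gives
\begin{equation}\label{bal}
\Theta\,T^{1-p\alpha}=T^{-q}.
\end{equation}
The smallest radius that we use is
\[
r_T:=\begin{cases}K_0\,\ell_\alpha(T)&\text{if }p\gamma\le1,\\ K_0\max\{\ell_\alpha(T),\ell_\gamma(T)\}&\text{if }p\gamma>1,\end{cases}
\]
where $K_0\ge2$ is fixed in the next lemma. By \eqref{a}, $r_T=o(T^{1/a})$ and $T^{1/a}=o(T^p)$ as $T\to\infty$.

\subsection{Estimating the production in a seeded ball}
\begin{lem}\label{yield}
There are $K_0\ge2$ and $c_1,c_2>0$ with the following property. Let $x\in\R^d$, $r_T\le r\le T^p$ and $0\le s<s+\tau\le T$. If $p\gamma\le1$, assume also that $\tau\ge r^\gamma$. If
\[
u\ge(c_1\tau\varrho^g)^{-q}\qquad\text{on }\Cyl=[s,s+\tau]\times B(x,r),
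\]
then $m(s+\tau,x,r)\ge c_2\,\Theta\,\tau/T$.
\end{lem}
\begin{proof}
Since $\tau\,\omega_\alpha(r)\le1$, Lemma \ref{burn} gives
\begin{equation}\label{y1}
\iint_\Cyl v\le Cc_1\tau\varrho^gr^d+C\iint_\Cyl\mu.
\end{equation}
Let $\varphi=\phi_{x,r/2}$, which is supported in $B(x,r)$.

\paragraph{The case $p\gamma>1$.} Here $g=0$ and $\Theta=1$. If $\iint_\Cyl\mu\ge c_1\tau r^d$, the conclusion holds for any $c_2\le c_1$. Otherwise, for small $c_1$, \eqref{y1} provides a time $t\in[s,s+\tau]$ at which $\int\varphi(1-v(t))\ge\frac12|B_{r/2}|$. We integrate \eqref{weak} over $[0,t]$ and use $1-v_0\le u_0$ and \eqref{cut}. This yields
\[
2^{-d-1}|B_1|\le m(t,x,r)+CT\omega_\gamma(r/2)\le m(s+\tau,x,r)+C(K_0/2)^{-b}.
\]
For large $K_0$, we obtain $m(s+\tau,x,r)\ge c\ge c\tau/T$.

\paragraph{The case $p\gamma\le1$.} Here $g=\gamma<1$ and $\Theta/T=T^{-p\gamma}$. Let $X=C_{1/2}T^p\ge2r$, with the constant of Proposition \ref{upv}. The set
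\[
E=\{y:\ |y|\ge X,\ X\le|y-x|\le3X\}
\]
has measure at least $|B_X|$, wherever $x$ is. On $[0,T]\times E$, we have $v\ge1/2$. Outside $B(x,r)$, the function $\B\varphi$ is the convolution of $\varphi$ with the kernel of $\B$. It is therefore nonnegative there, and at least $cr^dX^{-d-\gamma}$ on $E$. Together with \eqref{cut}, this gives
\[
\int v(t)\,\B\varphi\ge cr^dT^{-p\gamma}-Cr^{-\gamma}\int_{B(x,r)}v(t)\qquad\text{for }t\le T.
\]
We multiply \eqref{weak} by $\chi(t)=(s+\tau-t)/\tau$ and integrate over $[s,s+\tau]$. Since $\tau\ge r^\gamma$, we find
\[
\iint_\Cyl\mu\ge-\frac1\tau\iint_\Cyl v+\int_s^{s+\tau}\chi\int v\,\B\varphi\ge c\tau r^dT^{-p\gamma}-Cr^{-\gamma}\iint_\Cyl v.
\]
We now insert \eqref{y1}, and use $r^{-\gamma}\varrho^\gamma=T^{-p\gamma}$ and $r\ge1$. The result is
\[
(1+C)\iint_\Cyl\mu\ge(c-Cc_1)\,\tau r^dT^{-p\gamma},
\]
which gives the conclusion for small $c_1$.
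\end{proof}

\subsection{The induction over scales}
\begin{prop}\label{step}
There are $\delta,c_*>0$ with the following property. For each $\vartheta>0$, there is $T_\vartheta$ such that, if $T\ge T_\vartheta$ and $x_0\in\R^d$ satisfy
\begin{equation}\label{PT}
m(T/2,x_0,T^{1/a})\ge\vartheta,
\end{equation}
then $m(T,x,r)\ge c_*\Theta$ whenever $|x-x_0|\le\delta T^p$ and $r_T\le r\le\delta T^p$.
\end{prop}
\begin{proof}
In both regimes, $\alpha>qg$. Fix $\nu>0$ such that
\[
(q+2)\nu+qg<\alpha,\qquad\nu\le\gamma,\qquad p\nu<1.
\]
Let $\delta$ be small, with $\delta^\nu\le1/16$. For $r\in I:=[r_T,\delta T^p]$, set $\tau(r):=T\varrho^\nu\le T/16$. We have $\tau(r)\ge T^{1-p\nu}$, so for large $T$ this duration is long enough for Lemma \ref{seed}. If $p\gamma\le1$, we also have $\tau(r)\ge T\varrho^\gamma\ge r^\gamma$, as Lemma \ref{yield} requires. We say that $(s,x,r)$ is \emph{charged} if
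\[
m(s,x,r)\ge c_2\,\Theta\varrho^\nu.
\]

\paragraph{Passing to a neighbouring ball.} Suppose that $(s,x,r)$ is charged. Let $r,r'\in I$ satisfy $r/2\le r'\le2r$, let $|x'-x|\le r$, and assume that $s':=s+2\tau(r')\le T$. By Lemma \ref{seed} with $K=3$ and by \eqref{bal},
\begin{equation}\label{have}
u\ge c\,\Theta\,Tr^{-\alpha}\varrho^{2\nu}=c\,T^{-q}\varrho^{2\nu-\alpha}\qquad\text{on }[s+\tau(r'),T]\times B(x',r').
\end{equation}
On the other hand, the level required by Lemma \ref{yield} is
\[
\big(c_1\tau(r')(r'/T^p)^g\big)^{-q}\le CT^{-q}\varrho^{-q(\nu+g)}.
\]
By the choice of $\nu$, this is below the bound \eqref{have} for all $\varrho\le\delta$, if $\delta$ is small. Lemma \ref{yield}, applied on $[s+\tau(r'),s']$, shows that $(s',x',r')$ is charged.

\paragraph{The first charged ball.} Let $r_0=T^{1/a}$, which belongs to $I$ for large $T$. By \eqref{PT} and Lemma \ref{seed},
\[
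u\ge c\vartheta r_0^{a-\alpha}\qquad\text{on }[9T/16,5T/8]\times B(x_0,r_0).
\]
With $\tau=T/16$, the level required by Lemma \ref{yield} is $Cr_0^{-qa+qg(ap-1)}$. By \eqref{a}, it is reached when $T$ is large in terms of $\vartheta$. Since $\delta^\nu\le1/16$, the triple $(5T/8,x_0,r_0)$ is charged.

\paragraph{Reaching all the balls.} Let $|x-x_0|\le\delta T^p$ and $r\in I$. Starting from $B(x_0,r_0)$, we double the radius until it reaches $\delta T^p$, move the centre to $x$, and then halve the radius until it reaches $r$. The last doubling and the last halving may be by a factor less than $2$. The durations of these steps are dominated by two geometric series, so their sum is at most $CT\delta^\nu$. We reduce $\delta$ so that this is at most $T/4$. Then $(7T/8,x,r)$ is charged.

We use \eqref{have} once more, with $s=7T/8$ and $(x',r')=(x,r)$, and apply Lemma \ref{yield} on $[15T/16,T]$. The required level is no larger than before, because $T/16\ge\tau(r)$. We obtain $m(T,x,r)\ge c_2\Theta/16$. The constants $\delta$ and $c_*:=c_2/16$ do not depend on $\vartheta$.
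\end{proof}

\subsection{Final argument}
Take $\vartheta=\min(\theta_0,c_*)$. By Proposition \ref{ign}, \eqref{PT} holds for some $x_0$ and some $T=T_0$, which may be taken as large as needed. We keep this point $x_0$ fixed.

Suppose that \eqref{PT} holds for some $T\ge T_0$, and let $T'\in[2T,4T]$. Then $(T')^{1/a}\in[r_T,\delta T^p]$, so Proposition \ref{step} gives
\[
m\big(T'/2,x_0,(T')^{1/a}\big)\ge m\big(T,x_0,(T')^{1/a}\big)\ge c_*\ge\vartheta.
\]
By induction, \eqref{PT} holds for every $T\ge2T_0$. Hence, for all large $T$,
\begin{equation}\label{all}
m(T,x,r)\ge c_*\Theta(T)\qquad\text{for }|x|\le\tfrac\delta2T^p,\quad r_T\le r\le\delta T^p.
\end{equation}
We now deduce pointwise statements from \eqref{all}, with $\delta_0:=4^{-p-1}\delta$.

\paragraph{The case $p\gamma\le1$ or $\gamma\ge\alpha$.} Here $r_T=K_0\ell_\alpha(T)$ for large $T$. In \eqref{duh}, we keep only the mass released in $B(x,r_T)$ up to time $T$. Lemma \ref{ker}(b) and \eqref{all} give
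\begin{equation}\label{ptw}
u(t,x)\ge c\,m(T,x,r_T)\ge c\,\Theta(T)\qquad\text{for }2T\le t\le3T,\quad|x|\le\tfrac\delta2T^p.
\end{equation}
In particular, $f(u)\ge c$ on this set. By \eqref{FK} and \eqref{exit}, for any $s\le T$,
\[
\sup_{|x|\le\delta T^p/4}v(3T,x)\le e^{-cs}+Cs\,\omega_\gamma(\delta T^p/4).
\]
Letting $T\to\infty$ and then $s\to\infty$ proves the convergence in Theorem \ref{main}(ii).

\paragraph{The case $p\gamma>1$ and $\gamma<\alpha$.} Here $\gamma$ is finite and $r_T=K_0\ell_\gamma(T)$ for large $T$. Fix $K\ge K_0$, and let $r=K\ell_\gamma(T)$ and $|x|\le\delta T^p/2$. By \eqref{all}, Lemma \ref{seed} and \eqref{bal},
\[
u\ge cT^{-q}\varrho^{-\alpha}\qquad\text{on }[2T,3T]\times B(x,r).
\]
Since $\varrho\to0$ as $T\to\infty$, \eqref{b2} shows that the mean of $v$ on this cylinder tends to $0$, uniformly in $x$. Choose $s\in[2T,3T]$ at which the mean of $v(s)$ on $B(x,r)$ is no larger than this. By Lemma \ref{ker}(a), \eqref{dbl} and \eqref{exit},
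\[
v(4T,x)\le\big(Q_{4T-s}v(s)\big)(x)\le CK^d\,o(1)+e^{-cT}+CK^{-b}.
\]
Letting $T\to\infty$ and then $K\to\infty$ proves the convergence in this case too. Combined with part (i), it gives $\underline r_\lambda(t)\asymp\overline r_\lambda(t)\asymp t^p$, and Theorem \ref{main} is proved.

\paragraph{The amount of autocatalyst.} Let $r=\delta_0t^p$, so that $t\,\omega_\alpha(r/2)\to0$. By \eqref{exit}, for large $t$ we have $P_s(B_{r/2})\ge1/2$ for all $s\le t$. Then \eqref{duh} and \eqref{all} give
\[
\int_{B_r}u(t)\ge\tfrac12(r/2)^d\,m(t,0,r/2)\ge cr^d\Theta(t).
\]
For the same reason, $\int_{B_{2r}}u(s)\ge\frac12\int_{B_r}u(t)$ for $s\in[t,2t]$. By \eqref{avg} and \eqref{budget},
\[
\frac t2\int_{B_r}u(t)\le\int_0^{2t}\!\!\int_{B_{2r}}u\le Ctr^d\big(1+t\,\omega_\gamma(r)\big)\le Ctr^d\Theta(t).
\]
The mean of $u(t)$ on $B_r$ is therefore of order $\Theta(t)$. Together with \eqref{ptw}, this proves Theorem \ref{pile}.\qed

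\end{document}
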